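\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\deq}{\doteq}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}

\title{\bf Auxiliary Field Deformations of\\ General Integrable Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend higher-spin auxiliary field deformations from (semi-)symmetric spaces to sigma models with an arbitrary target and a Lax connection linear in derivatives. The target may be a supermanifold with degenerate metric. Under a condition on the poles of the Lax connection, every function of the chiral currents of the seed defines a deformed model with a Lax connection, and the Lax matrix is unchanged on phase space. For non-degenerate metrics given by the usual residue formula we prove the converse: the allowed interactions are exactly the invariants of the product of the holonomy groups of the two connections with torsion. We also obtain and classify the deformations of the $\eta$- and $\lambda$-deformed $\mathrm{AdS}_5\times S^5$ supercosets, and find higher-spin deformations of $\mathbb{Z}_N$ cosets and of coupled and elliptic sigma models.
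\end{abstract}

\tableofcontents

\section{Introduction}

Two-dimensional sigma models with a Lax connection are among the few interacting field theories that can be analysed exactly, and they describe strings on backgrounds such as $\mathrm{AdS}_5\times S^5$. One would therefore like to know which interactions can be added to them without losing this structure. The Yang-Baxter and $\lambda$ deformations do so by changing the target geometry. A different mechanism was found by Ferko and Smith \cite{FS}, following work on duality-invariant electrodynamics \cite{IZ} and on root-$T\bar T$ flows \cite{BFS}. They coupled the principal chiral model (PCM) to auxiliary vector fields $v_\pm$, and obtained an integrable theory for each choice of an interaction function $E$.

This construction has since been extended one seed theory at a time. Higher-spin interactions were introduced in \cite{HS} and enlarged in \cite{BFGT}. Non-Abelian T-duals, Yang-Baxter models and the $\lambda$-model on a group were treated in \cite{TD,YB,Lambda}, spin-two deformations of $\mathbb{Z}_N$ cosets in \cite{CKO}, and the Yangian and Maillet structures in \cite{Yangian}. Our starting point is the work of Bielli, Ferko, Smith and Tartaglino-Mazzucchelli \cite{SSS}, who found a Lax connection for higher-spin deformations of symmetric and semi-symmetric space models, with a Wess-Zumino (WZ) term in the latter case.

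Two recent articles treat many seeds at once. Baglioni, Bielli, Shah and Tartaglino-Mazzucchelli \cite{Metric} show that coupling to an auxiliary metric preserves any Lax connection that exists on a curved worldsheet. This covers stress tensor deformations, but not higher spins. Baglioni, Hoare and Shah \cite{BHS} deform non-degenerate $\mathcal{E}$-models, which have no gauge symmetry. They derive an integrability condition on $E$ and exhibit classes of solutions. Part of their analysis is specific to doubles of dimension $2\dim\fg$, and its generalization is left open.

In this paper we determine the allowed interactions without choosing a seed. Our results are the following.
\begin{itemize}
\item For any seed and any $E$, the obstruction to the deformed Lax connection is an explicit first-order linear differential operator acting on $E$ (Theorem~\ref{thm:curv}). This is a target space counterpart of the condition in \cite{BHS}, and it also applies to cosets and Green-Schwarz models.
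\item Under a condition on the poles of the Lax connection, \emph{every} chiral current of the seed, of any spin, is annihilated by this operator (Theorem~\ref{thm:main}). This is our main result. The Poisson brackets of the Lax matrix are never deformed.
\item For non-degenerate metrics given by a residue formula, there are no other solutions (Theorem~\ref{thm:class}). We prove a corresponding classification for the models of \cite{SSS} and for $\eta$- and $\lambda$-deformed supercosets (Section~\ref{sec:sss} and Theorem~\ref{thm:super}).
\end{itemize}

Several ingredients have earlier origins. Auxiliary vector fields of this kind were used to couple free scalars to $W$-gravity in \cite{SSvN}. The linear coupling of chiral currents to gauge fields is reviewed in \cite{Hull}, and their relation to holonomy is studied in \cite{HP}. Geometric conditions for an undeformed sigma model to have a Lax connection appear in \cite{Moh}. For models with a twist function, the local charges attached to poles of the Lax matrix are known to generate zero-curvature flows \cite{LMV}. Theorem~\ref{thm:main} assumes no twist function, and it does not require the currents to come from poles.

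Section~\ref{sec:review} recalls the construction of \cite{SSS}. Section~\ref{sec:general} deforms a general seed and proves integrability, and Section~\ref{sec:class} gives the converse. Section~\ref{sec:appl} contains the applications and Section~\ref{sec:concl} concludes. Two calculations are placed in Appendices~\ref{app:curv} and~\ref{app:super}.

\section{Review of Auxiliary Field Deformations}\label{sec:review}

We use $\sigma^\pm=\frac12(\tau\pm\sigma)$ on a flat worldsheet, and write the curvature of a connection $\fL_\pm$ as
\begin{equation}
\cF=\partial_+\fL_--\partial_-\fL_++[\fL_+,\fL_-]\,.
\end{equation}
The symbol $\deq$ denotes equality when the auxiliary field equations hold.

Let $\fg=\fg_0\oplus\fg_1\oplus\fg_2\oplus\fg_3$ be a $\mathbb{Z}_4$-graded Lie superalgebra, $G_0$ the connected subgroup with algebra $\fg_0$, and $j=g^{-1}dg$. Let $\mathcal{L}_0$ be the Green-Schwarz Lagrangian on $G/G_0$ with WZ coupling $\chi$ \cite{CZ}, and put $\ell^2=1-\chi^2\neq0$. With $\ip{X}{Y}=-\frac12\str(XY)$, the models of \cite{SSS} can be written as
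\begin{equation}\label{SSSmodel}
\mathcal{L}=\mathcal{L}_0-2\ip{v_+-j_+^{(2)}}{v_--j_-^{(2)}}+2E(v_+,v_-)\,,\qquad v_\pm\in\fg_2\,.
\end{equation}
Our $v_\pm$ differ from theirs by a sign, and our $E$ by a factor of two. In \cite{SSS}, $E$ is a function of the products $\str(v_+^n)\str(v_-^n)$, and the Lax connection is
\begin{equation}\label{SSSlax}
\fL_\pm=j_\pm^{(0)}+\alpha\,j_\pm^{(2)}\pm\beta\,\fJ_\pm+c_1j_\pm^{(1)}+c_2j_\pm^{(3)}\,,\qquad \fJ_\pm=2v_\pm-j_\pm^{(2)}\,,
\end{equation}
where\footnote{If the WZ term is written on a doubled algebra with opposite signs for the two factors, this sign is included in $\chi$. It commutes with all brackets and does not affect our calculations.}
\begin{equation}
\alpha=\ell\,\frac{z^2+1}{z^2-1}\,,\qquad \beta=\chi-\frac{2\ell z}{z^2-1}\,.
\end{equation}
The coefficients $c_{1,2}(z)$ grow at most like $(z^2-1)^{-1/2}$ near $z=\pm1$, and we will not need their form. At $E=0$ one has $\fJ_\pm\deq j_\pm^{(2)}$, which gives the undeformed Lax connection.

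Thus the deformation replaces $j^{(2)}_\pm$ by $\fJ_\pm$ in the one term of the Lax connection that is odd under $+\leftrightarrow-$. This prescription makes sense for any sigma model. The proof of flatness in \cite{SSS} uses commutator identities specific to the coset, and it is this step that we need to replace.

\section{General Sigma Models}\label{sec:general}

\subsection{Generalities on Seed Theories}

Let the field $\phi$ take values in a manifold or supermanifold $M$, with a metric of constant rank and a locally defined two-form $b$. Put $H=db$. Let $V$ be the quotient of $TM$ by the kernel of the metric, $e:TM\to V$ the projection, and $\ip{\cdot}{\cdot}$ the induced non-degenerate form on $V$. Writing $e_\pm=e(\partial_\pm\phi)$, the seed action is $S_0=\int d\sigma^+d\sigma^-\mathcal{L}_0$ with
\begin{equation}\label{seed}
\mathcal{L}_0=\ip{e_+}{e_-}+b(\partial_+\phi,\partial_-\phi)\,.
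\end{equation}
For a non-degenerate metric, $V=TM$ and $e$ is the identity. For \eqref{SSSmodel}, $e=j^{(2)}$. Gauge symmetries acting on the target, such as $G_0$, are fixed by choosing a local slice. In the super case all vectors and Lie algebra elements are Grassmann even, with components in a Grassmann algebra, so no extra signs occur.

We write $\delta\mathcal{L}_0=\EL_0(\delta\phi)$ up to a total derivative. The seed Lax connection is
\begin{equation}
\fL_\pm=A_\pm(\partial_\pm\phi)\,.
\end{equation}
Here $A_\pm$ are one-forms on $M$ with values in a complex Lie (super)algebra $\fg$. All dependence on the spectral parameter $z$ is meromorphic on a connected Riemann surface, with poles of bounded order at fixed positions. We will use three properties.

\begin{itemize}
\item[(L1)] There is a $\fg$-valued vector field $\Lambda(z)$ on $M$ such that $\cF=\EL_0(\Lambda)$ for every map $\phi$.
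\item[(L2)] The components of $\Lambda(z)$, as $z$ varies, span each complexified tangent space.
\item[(L3)] $A_-$ has a pole with the following property. Fix any $(\phi_0,u)\in V$. Evaluate the leading coefficient of $\fL_-$ at this pole, at the worldsheet origin, on all local solutions with $\phi(0)=\phi_0$ and $e_+(0)=u$. Then only $0\in\fg$ commutes with all these values. The same holds with $+\leftrightarrow-$.
\end{itemize}

Properties (L1) and (L2) say that flatness is equivalent to the field equations. For a non-degenerate metric, local solutions exist with arbitrary $\phi$ and $\partial_\pm\phi$ at a point. In that case (L1) follows from on-shell flatness. Property (L3) then says that each of $A_\pm$ has a pole whose leading coefficient has an image with trivial centralizer. For instance, in the PCM $A_\pm=j/(1\mp z)$ and this image is the whole algebra.

Comparing the terms in (L1) that contain $\partial_+\partial_-\phi$ gives
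\begin{equation}\label{AC}
A_\pm=A\pm C\circ e\,,\qquad A=\tfrac12(A_++A_-)\,,\qquad Cw=\ip{e\Lambda}{w}\,.
\end{equation}

A smooth function $P(\phi,v)$ on an open subset of $V$ is a \emph{chiral current} if
\begin{equation}\label{chiral}
\partial_-P(\phi,e_+)=\EL_0(\xi)
\end{equation}
for every map $\phi$, where the vector $\xi$ is a local function of $\phi$ and its derivatives. \emph{Antichiral currents} $Q(\phi,e_-)$ are defined by exchanging $+$ and $-$. Examples are $\ip{v}{v}$ in any model and $\tr(v^n)$ in the PCM.

\subsection{Sigma Models with Auxiliary Fields}

We introduce fields $v_\pm$ in the fibre of $V$ over $\phi$, and for any smooth function $E$ we define
\begin{equation}\label{model}
\mathcal{L}=\mathcal{L}_0-2\ip{v_+-e_+}{v_--e_-}+2E(\phi,v_+,v_-)\,.
\end{equation}
The model is Lorentz invariant if $E$ is invariant under $v_\pm\to r^{\pm1}v_\pm$. We do not assume this unless stated. Set
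\begin{equation}
\Delta_\pm=\frac{\partial E}{\partial v_\mp}\,,\qquad \fJ_\pm=2v_\pm-e_\pm\,,
\end{equation}
where gradients are taken with respect to $\ip{\cdot}{\cdot}$. The auxiliary field equations give
\begin{equation}\label{veom}
e_\pm\deq v_\pm-\Delta_\pm\,,\qquad \fJ_\pm\deq v_\pm+\Delta_\pm\,.
\end{equation}

The form \eqref{model} is very general. Given any Lagrangian $K(\phi,e_+,e_-)+b(\partial_+\phi,\partial_-\phi)$, define $v_\pm=\frac12(e_\pm+\partial K/\partial e_\mp)$. Wherever this change of variables is invertible, define $E$ by equating the Lagrangian to \eqref{model}. Differentiating this definition gives \eqref{veom}, so $E$ is a Legendre transform of $K$.

Choose any metric connection $\nabla$ on $V$, and let $T(X,Y)=\nabla_X(eY)-\nabla_Y(eX)-e[X,Y]$. We write $\nabla_\xi E$ for the derivative of $E$ along $\xi$ with $v_\pm$ parallel transported. As shown in Appendix~\ref{app:eom}, the Euler-Lagrange expression for $\phi$ is
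\begin{equation}\label{EL}
\begin{aligned}
\EL(\xi)={}&-\ip{\nabla_+\fJ_-+\nabla_-\fJ_+}{e\xi}+\ip{\fJ_-}{T(\xi,\partial_+\phi)}+\ip{\fJ_+}{T(\xi,\partial_-\phi)}\\
&+H(\xi,\partial_+\phi,\partial_-\phi)+2\nabla_\xi E\,.
\end{aligned}
\end{equation}

\subsection{Classical Integrability}

The prescription of Section~\ref{sec:review} suggests the Lax connection
\begin{equation}\label{lax}
\fL_\pm=A(\partial_\pm\phi)\pm C\fJ_\pm\,.
\end{equation}
To express its curvature, define
\begin{equation}\label{Ndef}
\begin{aligned}
(D_XC)w&=X(Cw)+[A(X),Cw]-C\nabla_Xw\,,\\
N(X,w)&=(D_XC)w+\ip{w}{T(\Lambda,X)}\,.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:curv}
Assume {\rm(L1)}. Then $N(X,w)=n(eX,w)$ for an antisymmetric $\fg$-valued bilinear form $n$ on $V$. For every $E$, the curvature of \eqref{lax} is
\begin{equation}\label{master}
\cF\deq\EL(\Lambda)-2\,\cO[E]\,,
\end{equation}
where
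\begin{equation}\label{O}
\cO[E]=\nabla_\Lambda E+n(v_+,\Delta_-)+n(v_-,\Delta_+)+[Cv_+,C\Delta_-]-[Cv_-,C\Delta_+]\,.
\end{equation}
This also holds if $E$ depends explicitly on the worldsheet coordinates.
\end{theorem}

The proof is in Appendix~\ref{app:lax}. We call $E$ \emph{admissible} if $\cO[E]=0$ for all $z$. The field $\Lambda$ in \eqref{master} is that of the seed. Hence, if (L2) holds and $E$ is admissible, flatness of \eqref{lax} is equivalent to the deformed field equations.

For a function $P$ on $V$ with fibre gradient $P'$, put
\begin{equation}
\cO_\pm[P]=\nabla_\Lambda P+n(v,P')\pm[Cv,CP']\,.
\end{equation}
If $E$ is built from functions $P_a(\phi,v_+)$ and $Q_b(\phi,v_-)$, the chain rule gives
\begin{equation}\label{chain}
\cO[E]=\sum_a\frac{\partial E}{\partial P_a}\,\cO_+[P_a]+\sum_b\frac{\partial E}{\partial Q_b}\,\cO_-[Q_b]\,.
\end{equation}
Each term of $\cO_\pm[\ip{v}{v}]$ vanishes, which recovers the universality of stress tensor deformations \cite{Metric}. For higher spins there is no such termwise cancellation. We use the symmetry generated by the current instead.

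\begin{theorem}\label{thm:main}
Assume {\rm(L1)} and {\rm(L3)}. Then $\cO_+[P]=0$ for every chiral current $P$, and $\cO_-[Q]=0$ for every antichiral current $Q$. Consequently every smooth function
\begin{equation}
E\big(P_1(\phi,v_+),\dots,P_r(\phi,v_+);\,Q_1(\phi,v_-),\dots,Q_s(\phi,v_-)\big)
\end{equation}
of chiral and antichiral currents is admissible.
\end{theorem}

\begin{proof}
We treat $P$; the argument for $Q$ is obtained by exchanging $+$ and $-$. Let $\phi$ solve the seed equations on a small disc on which $(\phi,e_+)$ lies in the domain of $P$. Put $\kappa=\cO_+[P](\phi,e_+)$. We first show that $\kappa$ is covariantly constant along $\sigma^-$, and then that it vanishes.

Let $f$ be a smooth function with compact support in the disc, and take
\begin{equation}
E=\epsilon\,(\partial_-f)\,P(\phi,v_+)\,.
\end{equation}
Then $\Delta_+=0$, so $v_+\deq e_+$. Eliminating the auxiliary fields and using \eqref{chiral} gives
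\begin{equation}\label{Seps}
S_\epsilon=S_0+2\epsilon\int(\partial_-f)P(\phi,e_+)=S_0-2\epsilon\int\EL_0(f\xi)\,.
\end{equation}
Let $\phi_\epsilon$ be a family of maps that agree with $\phi$ outside the support of $f$, with $\partial_\epsilon\phi_\epsilon=2f\xi$ at $\epsilon=0$. Let $S_0''$ be the symmetric second variation of $S_0$ at $\phi$. For any compactly supported variation $\zeta$,
\begin{equation}
\partial_\epsilon\big|_{0}\,\delta_\zeta S_\epsilon[\phi_\epsilon]=S_0''(2f\xi,\zeta)-2S_0''(\zeta,f\xi)=0\,.
\end{equation}
The variation of $\xi$ in \eqref{Seps} drops out because $\phi$ is a solution. Thus $\phi_\epsilon$ solves the deformed equations up to $O(\epsilon^2)$.

Now evaluate \eqref{lax} on $\phi_\epsilon$, and let $\dot\fL_\pm$ be its $\epsilon$-derivative at $\epsilon=0$. This derivative has compact support. With $\mathcal{D}_\pm=\partial_\pm+\ad\fL_\pm$ built from the seed connection, the order $\epsilon$ term of \eqref{master} is
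\begin{equation}\label{lin}
\mathcal{D}_+\dot\fL_--\mathcal{D}_-\dot\fL_+=-2(\partial_-f)\,\kappa\,.
\end{equation}
The seed connection is flat, so the dual bundle has a basis of parallel sections $\psi$ on the disc. Applying $\psi$ turns the left side of \eqref{lin} into a total derivative. Hence $\int(\partial_-f)\,\psi(\kappa)=0$ for all $f$ and $\psi$, which means that
\begin{equation}\label{prop}
\partial_-\kappa+[\fL_-,\kappa]=0
\end{equation}
on every such solution.

Let $t$ be a local coordinate at the pole in (L3), so that $\fL_-=t^{-m}\varrho+\dots$ with $m\geq1$. Suppose that $\cO_+[P]$ is not identically zero. By analyticity in $z$, it has an expansion $t^k\kappa_0(\phi,v)+\dots$ in which $\kappa_0$ is a non-zero function on the domain of $P$. The coefficient of $t^{k-m}$ in \eqref{prop} is
\begin{equation}
[\varrho,\kappa_0(\phi,e_+)]=0\,.
\end{equation}
At the origin, $\kappa_0$ has the same value on all solutions with given $\phi(0)$ and $e_+(0)$. By (L3) this value is zero. Hence $\kappa_0$ vanishes everywhere, a contradiction. The last statement follows from \eqref{chain}.
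\end{proof}

Some assumption like (L3) is necessary. The WZW model has the Lax connection $\fL_+=zj_+$, $\fL_-=0$, which obeys (L1) and (L2), and every function $P(j_+)$ is chiral. Formula \eqref{Ogeom} below gives $\cO_+[P]=\frac12z(z-1)[v,P']$, which vanishes only for invariant $P$.

\subsubsection*{\underline{\it Explicit currents}}

Theorem~\ref{thm:main} can be made explicit by reading off currents from the poles, in the manner of \cite{LMV}.

\begin{proposition}\label{prop:poles}
Assume {\rm(L1)}. Suppose that, at $t=0$, $A_+$ has a pole of order $m$ and $A_-$ has a pole of order $m'$ with $0\le m'<m$. Let $I$ be an invariant polynomial of degree $d$ on $\fg$. For each $k>m(d-1)+m'$, the coefficient of $t^{-k}$ in $I(2Cv)$ is a chiral current. Exchanging $+$ and $-$ gives antichiral currents.
\end{proposition}

\begin{proof}
Invariance gives $dI_{\fL_+}([\fL_+,\fL_-])=0$. By (L1),
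\begin{equation}
\partial_-I(\fL_+)=dI_{\fL_+}(\partial_+\fL_-)-\EL_0\big(dI_{\fL_+}(\Lambda)\big)\,.
\end{equation}
The first term on the right has a pole of order at most $m(d-1)+m'$. The same bound holds for $I(\fL_+)-I(2Ce_+)$, because $\fL_+=2Ce_++A_-(\partial_+\phi)$. The coefficient of $t^{-k}$ is therefore an equation of the form \eqref{chiral}.
\end{proof}

If these currents are complex, we use their real and imaginary parts.

\subsubsection*{\underline{\it Hamiltonian integrability}}

Put $\fJ_\tau=\frac12(\fJ_++\fJ_-)$. The momentum conjugate to $\phi$ is $p(\xi)=\ip{\fJ_\tau}{e\xi}+b(\partial_\sigma\phi,\xi)$. By \eqref{AC}, the Lax matrix is
\begin{equation}\label{Lsigma}
\fL_\sigma=A(\partial_\sigma\phi)+C\fJ_\tau=A(\partial_\sigma\phi)+p(\Lambda)-b(\partial_\sigma\phi,\Lambda)\,.
\end{equation}
This function on phase space does not contain $E$. Neither do the primary constraints $p(\zeta)=b(\partial_\sigma\phi,\zeta)$, $\zeta\in\ker e$, of a degenerate model. Every Poisson bracket of the seed Lax matrix therefore holds unchanged, including brackets that require adding these constraints to $\fL_\sigma$. In particular, if the seed obeys a Maillet bracket \cite{Maillet}, each admissible deformation obeys the same bracket, and its conserved monodromy charges are in involution. This extends the mechanism found in \cite{FS,HS}.

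\section{Classification of Interaction Functions}\label{sec:class}

\subsection{Generalities on Non-Degenerate Models}

In this section $M$ is an ordinary connected manifold with a non-degenerate metric of any signature. We pass to the universal cover if $M$ is not simply connected. Let $\nabla$ be the Levi-Civita connection, and define
\begin{equation}
\ip{\nabla^\pm_XY}{Z}=\ip{\nabla_XY}{Z}\pm\tfrac12H(X,Y,Z)\,.
\end{equation}
Then
\begin{equation}\label{seedeom}
\EL_0(\xi)=-2\ip{\xi}{\nabla^+_-\partial_+\phi}=-2\ip{\xi}{\nabla^-_+\partial_-\phi}\,.
\end{equation}
It follows that $P$ is chiral exactly when it is constant under $\nabla^+$-parallel transport, and similarly for antichiral currents and $\nabla^-$. We denote the two holonomy groups by $\Hol^\pm$. They are connected.

Let $\widehat\nabla$ transport $v_+$ with $\nabla^+$ and $v_-$ with $\nabla^-$. Let $F^\pm$ be the curvatures of $A_\pm$, viewed as connections on $M$. In Appendix~\ref{app:lax} we rewrite \eqref{O} as
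\begin{equation}\label{Ogeom}
\cO[E]=\widehat\nabla_\Lambda E+\tfrac12F^+(v_+,\Delta_-)-\tfrac12F^-(v_-,\Delta_+)\,.
\end{equation}

The converse requires one further property. Choose finitely many poles of $A_+$ at which $A_-$ is regular, with local coordinates $t_i$ and orders $m_i$. Collect the polar parts into a map
\begin{equation}
\rho_+=\bigoplus_i\big(t_i^{m_i}A_+\bmod t_i^{m_i}\big):\ TM\to\mathfrak{t}_+=\bigoplus_i\fg[t_i]/(t_i^{m_i})\,.
\end{equation}
Define $\rho_-$ and $\mathfrak{t}_-$ in the same way from poles of $A_-$.

\begin{itemize}
\item[(L4)] The poles can be chosen so that $\ip{X}{Y}=(\rho_\pm X,\rho_\pm Y)_\pm$ for invariant symmetric bilinear forms $(\cdot,\cdot)_\pm$ on $\mathfrak{t}_\pm$.
\end{itemize}

This is the familiar expression of $T_{\pm\pm}$ as a sum of residues of $\tr\fL_\pm^2$ weighted by the twist function \cite{DLMV}. It makes $\rho_\pm$ injective, and so implies (L2).

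\subsection{Necessary and Sufficient Conditions}

We allow $E$ to be defined only for $v_\pm\in\mathcal{U}_\pm$, where $\mathcal{U}_\pm\subset TM$ is open and invariant under $\nabla^\pm$-parallel transport. This includes interactions of root-$T\bar T$ type.

\begin{theorem}\label{thm:class}
Assume {\rm(L1)}, {\rm(L3)} and {\rm(L4)}. Then $E$ is admissible if and only if $\widehat\nabla E=0$ and $E$ is invariant under $\Hol^+\times\Hol^-$, with the two factors acting separately on $v_+$ and $v_-$. Thus admissible interactions correspond one-to-one to $\Hol^+\times\Hol^-$-invariant functions at a single point of $M$.
\end{theorem}

\begin{proof}
Suppose first only that $E$ is invariant under $\Hol^+\times\Hol^-$ in each fibre. Fix $(\phi_0,v_+,v_-)$. The function $w\mapsto E(\phi_0,w,v_-)$ extends by $\nabla^+$-parallel transport to a chiral current $P$ on $\mathcal{U}_+$, with $P'=\Delta_-$ at the chosen point. Theorem~\ref{thm:main} and \eqref{Ogeom} give $F^+(v_+,\Delta_-)=0$. In the same way $F^-(v_-,\Delta_+)=0$. Hence $\cO[E]=\widehat\nabla_\Lambda E$, which by (L2) vanishes exactly when $\widehat\nabla E=0$.

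It remains to prove that admissibility implies fibrewise invariance. At $t_i=0$ the curvature $F^-$ is regular, while $\Lambda$ and $dA_+$ have poles of order at most $m_i$. All higher poles in \eqref{Ogeom} come from $[A_+(v_+),A_+(\Delta_-)]$. Their vanishing is the equation
\begin{equation}\label{commute}
[\rho_+v_+,\rho_+\Delta_-]=0\quad\text{in }\mathfrak{t}_+\,.
\end{equation}

Let $\mathsf{a}=\bigoplus_i(A_-\bmod t_i^{m_i})$, a $\mathfrak{t}_+$-valued one-form. By \eqref{AC} and \eqref{seedeom}, the polar part of the seed identity (L1) is
\begin{equation}
\partial_-(\rho_+\partial_+\phi)+[\mathsf{a}(\partial_-\phi),\rho_+\partial_+\phi]=\rho_+\nabla^+_-\partial_+\phi\,.
\end{equation}
This holds for every map $\phi$, so $\rho_+$ intertwines $\nabla^+$ with $d+\ad\mathsf{a}$. The holonomy algebra of the direct sum of these two connections therefore consists of pairs $(\vartheta,\ad y)$ with $y\in\mathfrak{t}_+$ and $\rho_+\vartheta=\ad y\circ\rho_+$. It projects onto the Lie algebra of $\Hol^+$. For any such $\vartheta$, (L4) and \eqref{commute} give
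\begin{equation}
\ip{\vartheta v_+}{\Delta_-}=([y,\rho_+v_+],\rho_+\Delta_-)_+=(y,[\rho_+v_+,\rho_+\Delta_-])_+=0\,.
\end{equation}
The left side is the variation of $E$ under $\delta v_+=\vartheta v_+$, so $E$ is invariant under $\Hol^+$. The poles of $A_-$ give invariance under $\Hol^-$.
\end{proof}

One might hope to find more interactions by changing the time component of \eqref{lax}. For relativistic models this is not possible. By \eqref{veom},
\begin{equation}\label{leg}
\fJ_\tau\pm\partial_\sigma\phi\deq v_\pm+\Delta_\mp\,.
\end{equation}
Call $E$ \emph{regular} if the right side defines a local diffeomorphism of $(v_+,v_-)$ on a dense open set. There the field equations are unconstrained evolution equations for $(\phi,p)$, and ``on shell'' means that they are used to eliminate $\tau$-derivatives. By \eqref{master}, a regular $E$ is admissible exactly when \eqref{lax} is flat on shell.

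\begin{proposition}\label{prop:Ltau}
Assume {\rm(L1)}, and let $E$ be regular and Lorentz invariant. Suppose that the Lax matrix \eqref{Lsigma} forms an on-shell flat connection with some function of $\phi$, $p$ and finitely many of their $\sigma$-derivatives. Then $E$ is admissible.
\end{proposition}

\begin{proof}
Work near a regular point. Write the time component as $\fL_\tau+\mu$, with $\fL_\tau$ taken from \eqref{lax}. By \eqref{master}, flatness reads
\begin{equation}\label{mu}
\partial_\sigma\mu+[\fL_\sigma,\mu]=\cO[E]\,.
\end{equation}
Assign order $k$ to $\partial_\sigma^k\phi$ and to $\partial_\sigma^{k-1}p$. Both $\fL_\sigma$ and $\cO[E]$ have order at most one. If $\mu$ had order $k\geq1$, then $\partial_\sigma\mu$ would contain variables of order $k+1$ that appear nowhere else in \eqref{mu}. Hence $\mu$ depends only on $\phi$.

The left side of \eqref{mu} is then linear in $e_\pm$ and $\fJ_\pm$. Under $v_\pm\to r^{\pm1}v_\pm$ it is a sum of terms scaling as $r$ and as $r^{-1}$, while $\cO[E]$ is invariant. Both sides must therefore vanish. By continuity $\cO[E]=0$ everywhere.
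\end{proof}

The classification concerns deformations with a fixed Lax matrix on phase space. This restriction matters. For $b=0$, the choice $E\propto\ip{v_+}{v_-}$ only rescales the action, but it changes the relation between $\fL_\sigma$ and $p$. Interactions that require a modified Lax map are discussed in \cite{BHS}.

\section{Applications}\label{sec:appl}

\subsection{(Semi-)Symmetric Spaces with WZ Term}\label{sec:sss}

We first return to Section~\ref{sec:review}, where Theorem~\ref{thm:curv} suffices. Properties (L1) and (L2) are the off-shell form of the seed's Lax representation; see \cite{CZ} and Appendix B of \cite{SSS} at $E=0$.

Take $\nabla=d+\ad j^{(0)}$. The map $C$ is multiplication by $\beta$, and the Maurer-Cartan identity shows that $T$ is quadratic in $j^{(1)}$ and $j^{(3)}$. Since $N(X,w)$ depends on $X$ only through $eX$, we may choose $X$ with $j^{(1)}(X)=j^{(3)}(X)=0$. Then \eqref{Ndef} gives $n(v,w)=\alpha\beta[v,w]$, and so
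\begin{equation}
\cO[E]=\nabla_\Lambda E+\beta(\alpha+\beta)[v_+,\Delta_-]+\beta(\alpha-\beta)[v_-,\Delta_+]\,.
\end{equation}
For $y\in\fg_0$ we have $\str([y,v_+]\Delta_-)=\str(y[v_+,\Delta_-])$. Thus each commutator vanishes exactly when $E$ is $G_0$-invariant in the corresponding argument. Every $G_0\times G_0$-invariant function of $(v_+,v_-)$ is therefore admissible. This contains the main result of \cite{SSS}.

Conversely, the second term has a double pole only at $z=-1$, and the third only at $z=1$. The singularities of $\Lambda$, like those of the seed curvature, are at most $(z^2-1)^{-3/2}$. For an admissible $E$ the three terms must then vanish separately. By (L2), the $G_0\times G_0$-invariant functions with no explicit dependence on $g$ are the only admissible ones.

\subsection{$\eta$- and $\lambda$-Deformed Supercosets}

The $\eta$-model \cite{DMV}, its homogeneous version \cite{KMY} and the $\lambda$-model \cite{HMS} are of the form \eqref{seed}. We take a flat worldsheet metric and do not impose Virasoro constraints. All three have Lax connections
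\begin{equation}\label{Z4lax}
\fL_\pm=I_\pm^{(0)}+zI_\pm^{(1)}+z^{\mp2}I_\pm^{(2)}+z^{-1}I_\pm^{(3)}\,,
\end{equation}
where $I_\pm$ is linear in $\partial_\pm g$ and depends non-trivially on $g$. Moreover $I_\pm^{(2)}=\rho_\pm e_\pm$, where $\rho_\pm:V\to\fg_2$ are isometries up to constant factors \cite{BW}. The two frames $\rho_\pm$ differ by a local Lorentz transformation.

In Appendix~\ref{app:super} we verify (L1) and (L2), with $\Lambda$ having poles of order at most three at $z=0,\infty$. We also verify (L3) when $\fg_2$ has trivial centralizer in $\fg$.

\begin{theorem}\label{thm:super}
Suppose that $\fg_2$ has trivial centralizer in $\fg$.
\begin{itemize}
\item[(a)] Any function of $\fg$-invariant polynomials evaluated on $\rho_+v_+$ and on $\rho_-v_-$ is admissible.
\item[(b)] Suppose also that $\ad u$ is invertible on $\fg_1\oplus\fg_3$ for generic $u\in\fg_2$. Then a smooth $E$ is admissible if and only if $E=\widehat E(\rho_+v_+,\rho_-v_-)$ for a $G_0\times G_0$-invariant function $\widehat E$ with no explicit dependence on $g$.
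\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:poles}, applied at $z=0$ and $z=\infty$ with $m=2$, $m'=1$ and $k=2d$.

For (b), write the seed curvature as $\cF=\sum_kz^k\cF_k$ and put $u=I_+^{(2)}$. Then
\begin{equation}
\cF_{-3}=[u,I_-^{(3)}]\,,\qquad \cF_{-2}=-\partial_-u+[u,I_-^{(0)}]+[I_+^{(3)},I_-^{(3)}]\,.
\end{equation}
For any $G_0$-invariant function $P$ on $\fg_2$, wherever $\ad u$ is invertible on the odd part,
\begin{equation}
\partial_-P(u)=dP_u\big(-\cF_{-2}+[I_+^{(3)},(\ad u)^{-1}\cF_{-3}]\big)\,.
\end{equation}
By (L1) this has the form \eqref{chiral}. Theorem~\ref{thm:main} gives $\cO_+[P(\rho_+v)]=0$ on a dense set, and hence everywhere. The same argument at $z=\infty$ applies to $\cO_-$.

Now write $E=\widehat E(g,\rho_+v_+,\rho_-v_-)$, and suppose that $\widehat E$ is $G_0\times G_0$-invariant for each $g$. Apply the chain rule at a point, varying one argument of $\widehat E$ at a time. The last two arguments contribute nothing, by what we have just shown. Thus $\cO[E]$ is the derivative of $\widehat E$ along $\Lambda$ in its first argument. By (L2), it vanishes exactly when $\widehat E$ is independent of $g$.

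Finally, we show that admissibility forces this invariance. Near $z=0$, both $A$ and $C\circ e$ equal $\frac12z^{-2}\rho_+e+O(z^{-1})$, and $\Lambda=O(z^{-3})$. Equations \eqref{Ndef} and \eqref{O} give
\begin{equation}
\cO[E]=\tfrac12z^{-4}[\rho_+v_+,\rho_+\Delta_-]+O(z^{-3})\,.
\end{equation}
The vanishing of this commutator is $G_0$-invariance in $\rho_+v_+$. The expansion at $z=\infty$ gives invariance in $\rho_-v_-$.
\end{proof}

Both hypotheses hold for $\mathfrak{psu}(2,2|4)$. On the odd part, $\ad u$ is Clifford multiplication by $u$ composed with a constant invertible matrix, so it is invertible when $u$ is not null. The centralizer of $\fg_2$ thus has no odd part. It has no even part either, since $\mathrm{AdS}_5$ and $S^5$ are effective symmetric spaces of semi-simple groups.

Hence, for the $\eta$- and $\lambda$-deformed $\mathrm{AdS}_5\times S^5$ models, $E$ may be any function of four variables: the squared norms of the $\mathrm{AdS}_5$ and $S^5$ components of $\rho_+v_+$ and of $\rho_-v_-$. Lorentz invariance leaves three variables, whereas stress tensor deformations depend on one.

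\subsection{$\mathbb{Z}_N$ Cosets, Coupled Models and Elliptic Models}

The $\mathbb{Z}_N$ coset models of \cite{Young} have metric proportional to $\sum_{l=1}^{N-1}\tr(j^{(l)}j^{(N-l)})$, and
\begin{equation}
A_+=\sum_{l=0}^{N-1}z^lj^{(l)}\,,\qquad A_-=j^{(0)}+\sum_{l=1}^{N-1}z^{l-N}j^{(l)}\,.
\end{equation}
Property (L3) holds when $\fg_1$ and $\fg_{N-1}$ have trivial centralizers. Property (L4) holds on $\fg[t]/(t^{N-1})$, where $t=z^{\mp1}$ and the form is proportional to the coefficient of $t^{N-2}$ in $\tr(xy)$. Theorems~\ref{thm:main} and~\ref{thm:class} therefore apply.

For example, on the flag manifold $SU(N)/U(1)^{N-1}$ the subspaces $\fg_1$ and $\fg_{N-1}$ each generate $\fg$. Proposition~\ref{prop:poles} gives the chiral currents
\begin{equation}
P_d(v)=\text{coefficient of }z^{N(d-1)}\text{ in }\tr\Big(\sum_{l=1}^{N-1}z^lv^{(l)}\Big)^d\,,\qquad d=2,\dots,N\,,
\end{equation}
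and their antichiral partners. Any function of these is admissible. The current $P_2$ is the stress tensor, which is the spin-two case studied in \cite{CKO}.

In the coupled models on $G^N$ of \cite{DLMV}, with $G$ simple, each of $A_\pm$ has $N$ simple poles. The residues define isomorphisms $\rho_\pm$ onto $\fg^{\oplus N}$, and (L3) and (L4) hold. Proposition~\ref{prop:poles} supplies $N\operatorname{rank}\fg$ independent currents of each chirality, and any function of them is admissible. Equation \eqref{commute} says that an admissible $E$ is invariant under $G^N$ acting on each of $\rho_\pm v_\pm$, so no further variables occur. The same conclusions hold with $N=1$ for the PCM and its WZ, Yang-Baxter and $\lambda$ deformations.

The elliptic PCM of \cite{LW} also has simple poles whose residues are invertible linear functions of $j_\pm$. Thus (L3) holds, and any function of the invariant polynomials of these residues is admissible.

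\section{Conclusion}\label{sec:concl}

We have shown that the integrability of auxiliary field deformations does not depend on a group or coset structure. A chiral current generates a symmetry with an arbitrary function as its parameter. This forces the obstruction $\cO_+[P]$ to be covariantly constant along $\sigma^-$, which a pole of $\fL_-$ forbids unless the obstruction is zero. The same argument covers bosonic and Green-Schwarz models. For the seeds of Sections~\ref{sec:class} and~\ref{sec:appl} that satisfy the hypotheses of our converse results, it produces all interactions compatible with the undeformed Lax matrix.

Our results are classical, and they concern the Lax connection and its monodromy charges. We do not claim that a general admissible model has local higher-spin charges. We close with two questions.

\subsubsection*{\underline{\it Strings and kappa symmetry}}

To obtain a string theory from Theorem~\ref{thm:super}, one must restore the worldsheet metric and decide which interactions preserve kappa symmetry. The locus where $\ad u$ degenerates, which we crossed by continuity, is where the Virasoro constraints of the seed hold. It will need a separate analysis.

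\subsubsection*{\underline{\it Deforming the Lax matrix}}

Theorem~\ref{thm:class} keeps $\fL_\sigma$ fixed on phase space. It would be interesting to know whether there are first-order deformations whose Lax matrices are necessarily non-linear in the momenta. Seeds with a potential, or with a spectral parameter that depends on position, also lie outside our assumptions.

\appendix

\section{Details of General Sigma Model Calculations}\label{app:curv}

Throughout this appendix, $X=\partial_+\phi$ and $Y=\partial_-\phi$.

\subsection{Equations of Motion}\label{app:eom}

Varying $v_\mp$ in \eqref{model} gives $v_\pm-e_\pm=\Delta_\pm$, which is \eqref{veom}. Now vary $\phi$ along $\xi$, with $v_\pm$ parallel transported. The definition of $T$ gives the covariant variations
\begin{equation}
\delta e_+=\nabla_+(e\xi)+T(\xi,X)\,,\qquad \delta e_-=\nabla_-(e\xi)+T(\xi,Y)\,.
\end{equation}
Up to a total derivative,
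\begin{equation}
\delta\mathcal{L}=\ip{\fJ_-}{\delta e_+}+\ip{\fJ_+}{\delta e_-}+H(\xi,X,Y)+2\nabla_\xi E\,.
\end{equation}
Integration by parts yields \eqref{EL}. The seed expression $\EL_0$ is obtained by setting $E=0$ and $\fJ_\pm=e_\pm$.

\subsection{Curvature of Lax Connection}\label{app:lax}

Let $F^A$ be the curvature of $A$ on $M$. The curvature of \eqref{lax} is
\begin{equation}
\cF=F^A(X,Y)-(D_XC)\fJ_--(D_YC)\fJ_+-C(\nabla_+\fJ_-+\nabla_-\fJ_+)-[C\fJ_+,C\fJ_-]\,.
\end{equation}
Subtract \eqref{EL} at $\xi=\Lambda$. The derivatives of $\fJ_\pm$ cancel by \eqref{AC}, leaving
\begin{equation}\label{diff}
\cF-\EL(\Lambda)=\Phi(X,Y)-N(X,\fJ_-)-N(Y,\fJ_+)-[C\fJ_+,C\fJ_-]-2\nabla_\Lambda E\,,
\end{equation}
where $\Phi(X,Y)=F^A(X,Y)-H(\Lambda,X,Y)$.

For the seed, (L1) says that the right side vanishes for all $X$ and $Y$ when $E=0$, $\fJ_+=eX$ and $\fJ_-=eY$. Its antisymmetric and symmetric parts give
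\begin{equation}\label{structure}
\Phi(X,Y)=[CeX,CeY]\,,\qquad N(X,eY)+N(Y,eX)=0\,.
\end{equation}
Since $e$ is onto, the second equation shows that $N(X,\cdot)=0$ whenever $eX=0$. Hence $N(X,w)=n(eX,w)$, and $n$ is antisymmetric. Substituting into \eqref{diff} gives, for any $E$,
\begin{equation}\label{diff2}
\cF-\EL(\Lambda)=[Ce_+,Ce_-]-[C\fJ_+,C\fJ_-]+n(\fJ_+,e_-)-n(e_+,\fJ_-)-2\nabla_\Lambda E\,.
\end{equation}
For any antisymmetric bilinear map $B$, \eqref{veom} implies
\begin{equation}
\begin{aligned}
B(e_+,e_-)-B(\fJ_+,\fJ_-)&\deq-2B(v_+,\Delta_-)+2B(v_-,\Delta_+)\,,\\
B(\fJ_+,e_-)-B(e_+,\fJ_-)&\deq-2B(v_+,\Delta_-)-2B(v_-,\Delta_+)\,.
\end{aligned}
\end{equation}
Use the first line with $B(v,w)=[Cv,Cw]$ and the second with $B=n$. Then \eqref{diff2} becomes \eqref{master}. No step used that $E$ is independent of the worldsheet coordinates. This proves Theorem~\ref{thm:curv}.

For a non-degenerate metric with the Levi-Civita connection, $T=0$ and $n(v,w)=(D_vC)w$. By \eqref{structure}, the curvatures of $A_\pm=A\pm C$ are
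\begin{equation}
F^\pm(v,w)=H(\Lambda,v,w)+2[Cv,Cw]\pm2n(v,w)\,.
\end{equation}
Changing the parallel transport from $\nabla$ to $\nabla^\pm$ gives
\begin{equation}
\widehat\nabla_\Lambda E=\nabla_\Lambda E-\tfrac12H(\Lambda,v_+,\Delta_-)+\tfrac12H(\Lambda,v_-,\Delta_+)\,.
\end{equation}
The $H$ terms cancel on the right side of \eqref{Ogeom}, and what remains is \eqref{O}.

\section{Details of Supercoset Calculations}\label{app:super}

We extract (L1)--(L3) from the known equations of the seed models \cite{DMV,KMY,HMS}, in the notation of \cite{BW}. We work where the operators defining their actions are invertible.

The curvature of \eqref{Z4lax} is $\sum_{k=-3}^3z^k\cF_k$ with $\cF_k\in\fg_{k\bmod4}$. Each graded component contains at most two powers of $z$, whose ratio is $z^4$. Hence $\cF(z)$ is a linear combination, with field-independent coefficients, of the graded components of $\cF(z_1)$ and $\cF(z_2)$ for any non-zero $z_{1,2}$ with $z_1^4\neq z_2^4$. One may equally use $\cF(1)$ and $\partial_z\cF(1)$.

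\subsection{The $\eta$-Model}

Let $R$ be antisymmetric with $[Rx,Ry]-R([Rx,y]+[x,Ry])=c[x,y]$, where $c\eta^2\neq\pm1$. Put $R_g=\mathrm{Ad}_g^{-1}R\,\mathrm{Ad}_g$ and
\begin{equation}
\hat d=P^{(1)}+\frac{2}{1-c\eta^2}P^{(2)}-P^{(3)}\,,
\end{equation}
where $P^{(k)}$ projects onto $\fg_k$. Define $J_\pm$ and $\Theta_\pm$ by
\begin{equation}\label{JTheta}
j_\pm=J_\pm+\eta R_g\Theta_\pm\,,\qquad \Theta_+=\hat d^{\,T}J_+\,,\qquad \Theta_-=-\hat d\,J_-\,.
\end{equation}
The Lagrangian is proportional to $\str(j_+\hat d\,J_-)$. Its variation is proportional to $\str(g^{-1}\delta g\,\mathsf{E})$, and we also define $\mathsf{Z}$, by
\begin{equation}
\begin{aligned}
\mathsf{E}&=\partial_+\Theta_--\partial_-\Theta_++[J_+,\Theta_-]+[\Theta_+,J_-]\,,\\
\mathsf{Z}&=\partial_+J_--\partial_-J_++[J_+,J_-]-c\eta^2[\Theta_+,\Theta_-]\,.
\end{aligned}
\end{equation}
Using $\partial_\pm R_g=[R_g,\ad j_\pm]$ and the equation for $R$, the curvature of the right side of \eqref{JTheta} is $\mathsf{Z}+\eta R_g\mathsf{E}$. The Maurer-Cartan identity is therefore $\mathsf{Z}=-\eta R_g\mathsf{E}$.

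The currents in \eqref{Z4lax} are
\begin{equation}
I^{(0)}=J^{(0)}\,,\qquad I^{(1,3)}=\sqrt{1+c\eta^2}\,J^{(1,3)}\,,\qquad I^{(2)}=\frac{1+c\eta^2}{1-c\eta^2}\,J^{(2)}\,.
\end{equation}
For $c\neq0$, let $s^2=-c\eta^2$ and $z_1=z_2^{-1}=\sqrt{(1-s)/(1+s)}$. Then $\fL(z_{1,2})=J\pm s\Theta$, whose curvatures are $\mathsf{Z}\pm s\mathsf{E}$. For $c=0$ one has $\cF(1)=\mathsf{Z}$ and $\partial_z\cF(1)=-\mathsf{E}$.

In either case $\cF(z)$ is linear in $\mathsf{E}$, with coefficients that depend only on $g$ and $z$ and have poles of order at most three. Conversely, $\mathsf{E}$ is recovered linearly from $\cF(z)$. This proves (L1) and (L2).

\subsection{The $\lambda$-Model}

Eliminating the gauge fields of \cite{HMS}, for $\lambda^4\neq1$, gives currents $I_\pm$ such that
\begin{equation}\label{lambda}
\fL_\pm(\lambda)=g^{-1}\fL_\pm(1)\,g+g^{-1}\partial_\pm g
\end{equation}
identically. These are the gauge field equations. The variation of the action with respect to $g$ is proportional to $\str\big(g^{-1}\delta g\,\cF(\lambda)\big)$, and \eqref{lambda} gives $\cF(1)=g\,\cF(\lambda)\,g^{-1}$. Properties (L1) and (L2) follow with $z_1=1$ and $z_2=\lambda$.

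\subsection{Local Solutions}

Set $I^{(1)}=I^{(3)}=0$, and let $I^{(0)}+I^{(2)}$ be the Maurer-Cartan form of a local solution of the undeformed bosonic symmetric space model. The values $I_\pm^{(2)}(0)\in\fg_2$ can be chosen arbitrarily, and \eqref{Z4lax} is flat for all $z$.

Now regard \eqref{JTheta} or \eqref{lambda} as a first-order system for $g$. Its compatibility condition is $\mathsf{Z}+\eta R_g\mathsf{E}=0$ in the first case and $\cF(\lambda)=g^{-1}\cF(1)g$ in the second. Both hold for every $g$. By the Frobenius theorem there is a solution with any initial value $g(0)$, and it solves the deformed field equations. A $G_0$ transformation that is trivial at the origin brings it into the chosen slice.

We can thus fix $g(0)$ and $e_+(0)$ while the leading coefficient $I_-^{(2)}(0)$ of $\fL_-$ at $z=\infty$ ranges over $\fg_2$. The same is true with $+\leftrightarrow-$ at $z=0$. If $\fg_2$ has trivial centralizer, this is (L3).

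\end{document}
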